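\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\mathop\mathrm{div}}
\newcommand{\Tr}{\mathop\mathrm{Tr}}
\newcommand{\Lcl}{\mathrm{L}^{\mathrm{cl}}}

\title[Sharp Lieb--Thirring inequalities in the mean]
{Sharp Lieb--Thirring inequalities in the mean for fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the operator $t(-\Delta)^s-V$, $1/2\le s<1$, in $\mathbb{R}^d$ and its
analogue on a torus with arbitrary periods. For $\gamma\ge 3-1/s$ we show that
an explicit mean value in $t$ of the $\gamma$-moments of the negative eigenvalues
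increases monotonically to its Weyl limit. This gives a Lieb--Thirring inequality
in the mean with the semi-classical constant. In the relativistic case $s=1/2$ it
covers the sum of the eigenvalues in all dimensions $d\ge2$. As applications we
find the sharp constants in a family of inequalities for weighted orthonormal
systems and a new bound for the constant in the Daubechies inequality.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

Let $V\ge0$ and let $-\lambda_j$ be the negative eigenvalues of the operator
$(-\Delta)^s-V$ in $L_2(\mathbb{R}^d)$. For $\gamma\ge1$ they satisfy the inequality
\begin{equation}\label{LT}
\sum_j\lambda_j^\gamma\le\mathrm{L}_{\gamma,d,s}\int V(x)^{\gamma+\nu}dx,
\qquad \nu:=\frac d{2s}\,,
\end{equation}
which is due to Lieb and Thirring \cite{LT} for $s=1$ and to Daubechies
\cite{Daub} in the fractional case (see also \cite{FHJN}). The best constant
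cannot be smaller than the semi-classical constant
\begin{equation}\label{class}
\Lcl_{\gamma,d,s}=\frac1{(2\pi)^d}\int_{\mathbb{R}^d}(1-|\xi|^{2s})_+^\gamma d\xi=
\frac{\omega_d}{(2\pi)^d}\frac{\Gamma(\gamma+1)\Gamma(\nu+1)}{\Gamma(\gamma+\nu+1)}\,,
\end{equation}
where $\omega_d$ is the volume of the unit ball. The central problem in the
subject is to decide when the two constants coincide, see \cite{Frank}.

For $s=1$ they coincide if $\gamma\ge3/2$ \cite{LW}. For $\gamma=1$ the sharp
one-dimensional constant was recently found by Read and Schulz \cite{RS}, who also
showed that $\mathrm{L}_{1,d,1}\le(2/\sqrt3)\Lcl_{1,d,1}$ for all $d$. The
conjectured equality $\mathrm{L}_{1,d,1}=\Lcl_{1,d,1}$, $d\ge3$, has been proved in
sufficiently high dimensions \cite{CDL} and is open for $d=3$. On a torus with
arbitrary periods Ilyin and Laptev \cite{IL} obtained, for functions with zero
mean in the shortest direction and for $d\le19$, the bound with the constant
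$(\pi/\sqrt3)^d\Lcl_{\gamma,d,1}$, $\gamma\ge1$.

In all these results the passage to $d\ge2$ relies on the lifting argument of
\cite{LW}, that is, on the fact that the Laplacian is a sum of one-dimensional
operators. For $s<1$ this argument is not available, and we have not found in the
literature any $\gamma$ and $d\ge2$ for which the sharp constant in \eqref{LT} is
known. The most important case is $s=1/2$, $\gamma=1$, $d=3$, which is used in the
theory of relativistic matter \cite{LY}. Here
$\mathrm{L}_{1,3,1/2}\le1.78\,\Lcl_{1,3,1/2}$ by \cite{FHJN}; the method of that
paper was optimized in \cite{CR}.

In this work we prove that the semi-classical constant is the right one after a
single averaging with respect to the coefficient of the kinetic energy. We treat
at the same time the whole space and the torus
$$
\mathbb{T}^d_\alpha=(0,2\pi/\alpha_1)\times\dots\times(0,2\pi/\alpha_d)
$$
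with arbitrary $\alpha_j>0$. We set
\begin{equation}\label{A}
A=(-\Delta)^s\ \text{ on }\ M=\mathbb{R}^d,\qquad
A=\Bigl(-\Delta+\frac{|\alpha|^2}4\Bigr)^s\ \text{ on }\ M=\mathbb{T}^d_\alpha,
\end{equation}
and denote by
$$
S_\gamma(t)=S_\gamma(t;V)=\Tr(tA-V)_-^\gamma,\qquad t>0,
$$
the $\gamma$-moment of the negative eigenvalues of $tA-V$. Throughout the paper
\begin{equation}\label{param}
\frac12\le s<1,\quad d+2s>2,\qquad
\theta:=2-\frac1s\,,\quad\kappa:=\nu+\theta-1=\frac{d+2s-2}{2s}\,.
\end{equation}
Thus $0\le\theta<1$, $\kappa>0$, and
$$
d\mu(t)=\frac{(t-1)^{-\theta}\,t^{-\nu}}{\mathcal{B}(1-\theta,\kappa)}\,dt
$$
is a probability measure on $(1,\infty)$, where $\mathcal{B}$ is the Beta function.

Our main result is as follows.

\begin{theorem}\label{T:main}
Let $\gamma\ge3-1/s$ and $0\le V\in L_{\gamma+\nu}(M)$. Then
\begin{equation}\label{main}
\int_1^\infty t^\nu S_\gamma(t)\,d\mu(t)\le\Lcl_{\gamma,d,s}\int_MV(x)^{\gamma+\nu}dx,
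\end{equation}
and the constant is sharp both in $\mathbb{R}^d$ and on every torus. In particular,
in $\mathbb{R}^d$, $d\ge2$, we have for all $\gamma\ge1$
\begin{equation}\label{mainrel}
(d-1)\int_1^\infty\Tr\bigl(t\sqrt{-\Delta}-V\bigr)_-^\gamma\,dt\le
\Lcl_{\gamma,d,1/2}\int_{\mathbb{R}^d}V(x)^{\gamma+d}dx.
\end{equation}
\end{theorem}

Inequality \eqref{LT} with the semi-classical constant would say that
$t^\nu S_\gamma(t)$ is bounded by the right-hand side of \eqref{main} for each $t$.
We do not prove this, and in the stated range of parameters it is false in general
(Remark~\ref{R:mean}). Nor does the theorem settle the Lieb--Thirring conjecture
for the Laplacian. As $s\to1$ the measure $\mu$ concentrates at $t=1$, and
\eqref{main} turns into the known sharp bound for $\gamma\ge2$.

The theorem implies a sharp inequality for orthonormal families in which no
averaging appears.

\begin{theorem}\label{T:orth}
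Let $\{\varphi_j\}_{j=1}^N\subset H^s(M)$ be orthonormal in $L_2(M)$, let
$n_j\ge0$, and let
$$
\rho(x)=\sum_{j=1}^Nn_j|\varphi_j(x)|^2,\qquad T_j=\|A^{1/2}\varphi_j\|^2,\qquad
\sigma=\frac1{\kappa+1}=\frac{2s}{d+4s-2}\,.
$$
Then
\begin{equation}\label{orth}
\int_M\rho(x)^{1+\sigma}dx\le\mathrm{k}_{d,s}
\biggl(\sum_{j=1}^Nn_jT_j\biggr)^{1-\sigma}
\biggl(\sum_{j=1}^Nn_j^2\,T_j^{1-\theta}\biggr)^{\sigma},
\end{equation}
and the best constant independent of $N$ is
$$
\mathrm{k}_{d,s}=\frac{1+\sigma}{1-\sigma}
\left(\frac{\sigma\nu\,\omega_d}{2(2\pi)^d}\right)^\sigma.
$$
\end{theorem}

For example, for $d=3$ and $s=1/2$ this is the sharp inequality
\begin{equation}\label{orth3}
\left(\int\rho^{4/3}dx\right)^3\le\frac2{3\pi^2}
\Bigl(\sum_jn_jT_j\Bigr)^2\sum_jn_j^2T_j.
\end{equation}

The scheme of the proof goes back to Stubbe \cite{Stubbe}. He deduced from the
commutator sum rules of \cite{HS97} that for $s=1$ and $\gamma\ge2$ the function
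$t^{d/2}S_\gamma(t)$ is monotone, and hence is bounded by its Weyl limit. Sum rules
with exponentials in place of the coordinates, which are needed in the periodic
case, were developed in \cite{HS11}. For a fractional operator the sum rules give
\begin{equation}\label{Yang}
\kappa\Tr\bigl(F^2A^{\theta-1}\bigr)\le2t\Tr\bigl(FA^\theta\bigr),\qquad
F=(tA-V)_-.
\end{equation}
The work closest to ours is that of Harrell and Y{\i}ld{\i}r{\i}m Yolcu \cite{HY},
who used an inequality of this type for $\sqrt{-\Delta}$ restricted to a domain.
In that problem the powers of $A$ can be replaced by powers of the eigenvalues by
Jensen's inequality. For a general potential this cannot be done, and \eqref{Yang}
is not a closed inequality for the eigenvalues.

Our idea is to close \eqref{Yang} by using the whole pencil $tA-V$. We show that
the left-hand side dominates a fractional integral of $S_{1+\theta}(t)$, while the
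right-hand side is dominated by minus the derivative of this integral. Both
comparisons are equalities for commuting operators, so nothing is lost in the
semi-classical limit.

In Section~\ref{sec1} we prove two auxiliary results. The first concerns the
differences of the symbol of $A$ on the dual lattice, and the second contains the
comparisons just mentioned. In Section~\ref{sec2} we prove \eqref{Yang} on the torus
and derive the monotonicity of the averaged moments. Theorem~\ref{T:main} is proved
in Section~\ref{sec3}, where we also obtain for $s=1/2$ the bound
$$
\mathrm{L}_{1,d,1/2}\le\frac12\Bigl(\frac d{d-1}\Bigr)^d\Lcl_{1,d,1/2}
$$
in \eqref{LT} itself. Finally, in Section~\ref{sec4} we prove Theorem~\ref{T:orth}
and its version for divergence free vector functions.

\section{Two auxiliary inequalities}\label{sec1}

\subsection*{Differences of the symbol.}
On the torus $A$ is the Fourier multiplier with symbol $r(\xi)^{2s}$, where
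$$
r(\xi)=\Bigl(|\xi|^2+\frac{|\alpha|^2}4\Bigr)^{1/2},\qquad
\xi\in\mathbb{Z}^d_\alpha:=\alpha_1\mathbb{Z}\times\dots\times\alpha_d\mathbb{Z}.
$$
Let $U_j^\pm$ be the operator of multiplication by $e^{\pm i\alpha_jx_j}$. Then
$$
D_j^\pm:=(U_j^\pm)^*AU_j^\pm-A
$$
is the Fourier multiplier with symbol $r(\xi\pm\alpha_je_j)^{2s}-r(\xi)^{2s}$.

\begin{proposition}\label{P:symbol}
For all $\alpha$ we have
\begin{equation}\label{symbol}
\sum_{j,\pm}\alpha_j^{-2}(D_j^\pm)^2\le8s^2A^\theta,\qquad
\sum_{j,\pm}\alpha_j^{-2}D_j^\pm\ge4s^2\kappa\,A^{\theta-1}.
\end{equation}
\end{proposition}

\begin{proof}
We fix $\xi$, write $r=r(\xi)$, and for a function $f$ on $(0,\infty)$ set
$$
\langle f(q)\rangle:=r^2\sum_{j,\pm}\alpha_j^{-2}
f\bigl(r(\xi\pm\alpha_je_j)/r\bigr).
$$
The symbols of $A^\theta$ and $A^{\theta-1}$ are $r^{4s-2}$ and $r^{2s-2}$.
Therefore we have to prove that
\begin{equation}\label{symbol1}
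\langle(q^{2s}-1)^2\rangle\le8s^2,\qquad
\langle q^{2s}-1\rangle\ge2s(d+2s-2).
\end{equation}

Since $r(\xi\pm\alpha_je_j)^2-r^2=\pm2\alpha_j\xi_j+\alpha_j^2$, we have
\begin{equation}\label{moments}
\langle q^2-1\rangle=2d,\qquad\langle(q^2-1)^2\rangle=8.
\end{equation}
We claim that, in addition,
\begin{equation}\label{moment1}
\langle(q-1)^2\rangle\le2.
\end{equation}
For a fixed $j$ let $r_\pm=r(\xi\pm\alpha_je_j)$ and $\bar r=(r_++r_-)/2$.
The function $r(\cdot)$ is convex, so that $\bar r\ge r$. On the other hand,
$\bar r^2\le(r_+^2+r_-^2)/2=r^2+\alpha_j^2$. Hence
$0\le\bar r-r\le\alpha_j^2/(2r)$. Also $(r_+-r_-)/2=\alpha_j\xi_j/\bar r$, which gives
$$
\frac12\sum_\pm(r_\pm-r)^2=(\bar r-r)^2+\Bigl(\frac{r_+-r_-}2\Bigr)^2\le
\alpha_j^2\,\frac{\xi_j^2+\alpha_j^2/4}{r^2}\,.
$$
Dividing by $\alpha_j^2$ and summing over $j$ we obtain \eqref{moment1}.

Since $0\le2s-1<1$, H\"older's inequality gives
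$$
\frac{|q^{2s}-1|}{2s}=\biggl|\int_1^qy^{2s-1}dy\biggr|\le
|q-1|^{2-2s}\,\biggl|\frac{q^2-1}2\biggr|^{2s-1}.
$$
We square this and apply H\"older's inequality to the sum $\langle\,\cdot\,\rangle$.
By \eqref{moments} and \eqref{moment1} we find
$\langle(q^{2s}-1)^2\rangle\le4s^2\cdot2^{2-2s}2^{2s-1}=8s^2$.

To prove the second inequality in \eqref{symbol1} we set $\beta=(2s-1)/3$ and
$$
g(y)=\frac{y-y^{2s-1}}{2-2s}\,,\qquad p(y)=(1-\beta)(y-1)+\beta\,\frac{y^3-y}2\,.
$$
At $y=1$ both functions vanish, have first derivative $1$ and second derivative
$2s-1$. Furthermore, $g'''\le0\le p'''$ on $(0,\infty)$. Hence
$(y-1)(p(y)-g(y))\ge0$, and for all $q>0$
$$
G(q):=\int_1^qg(y)dy\le\int_1^qp(y)dy=
\frac{1-\beta}2(q-1)^2+\frac\beta8(q^2-1)^2.
$$
Thus $\langle G(q)\rangle\le1$ by \eqref{moments} and \eqref{moment1}, and
$$
\frac{\langle q^{2s}-1\rangle}{2s}=\frac{\langle q^2-1\rangle}2-
(2-2s)\langle G(q)\rangle\ge d+2s-2.
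$$
The proof is complete.
\end{proof}

\subsection*{Integrals along an operator pencil.}
We set
$$
c_\theta=\Gamma(2+\theta)\Gamma(1-\theta),
$$
so that for real numbers $f$ and $a>0$
\begin{equation}\label{scalar}
\int_0^\infty\tau^{-\theta}(f-\tau a)_+^{1+\theta}d\tau=
\frac{c_\theta}2\,f_+^2\,a^{\theta-1}.
\end{equation}
The next proposition extends \eqref{scalar}, and the formula obtained from it by
differentiation, to non-commuting operators. Related integral formulas with
$\theta=0$ appear in quantum information theory \cite{Frenkel}, \cite{HT}.

\begin{proposition}\label{P:BS}
Let $A$ be a positive definite self-adjoint operator, and let $F\ge0$ be an
operator of finite rank with range in the domain of $A$. Set
$\Phi(\tau)=\Tr(F-\tau A)_+^{1+\theta}$, $\tau\ge0$. Then for $0\le\theta<1$
\begin{equation}\label{BS1}
\int_0^\infty\tau^{-\theta}\Phi(\tau)\,d\tau\le
\frac{c_\theta}2\Tr\bigl(F^2A^{\theta-1}\bigr),
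\end{equation}
and for $0<\theta<1$
\begin{equation}\label{BS2}
\theta\int_0^\infty\tau^{-1-\theta}\bigl(\Phi(0)-\Phi(\tau)\bigr)d\tau=
c_\theta\Tr\bigl(FA^\theta\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $n(\tau,K)$ be the number of eigenvalues of an operator $K$ that are greater
than $\tau$. By the Birman--Schwinger principle, for $\tau,z>0$
$$
n(\tau z,F-\tau A)=n(\tau,K_z),\qquad K_z:=F^{1/2}(A+z)^{-1}F^{1/2}.
$$
In the formula $\Tr B_+^{1+\theta}=(1+\theta)\int_0^\infty E^\theta n(E,B)\,dE$ we
substitute $E=\tau z$. For $B=F-\tau A$ and $B=F$ this gives, respectively,
\begin{equation}\label{layer}
\aligned
\Phi(\tau)&=(1+\theta)\,\tau^{1+\theta}\int_0^\infty z^\theta n(\tau,K_z)\,dz,\\
\Phi(0)&=(1+\theta)\,\tau^{1+\theta}\int_0^\infty z^\theta n(\tau,F/z)\,dz.
\endaligned
\end{equation}

We have $\int_0^\infty\tau\,n(\tau,K_z)d\tau=\frac12\Tr K_z^2$. By the
Cauchy--Schwarz inequality for traces,
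$$
\Tr K_z^2=\Tr\bigl[(F(A+z)^{-1})^2\bigr]\le\Tr\bigl(F^2(A+z)^{-2}\bigr).
$$
Therefore the left-hand side of \eqref{BS1} does not exceed
$$
\frac{1+\theta}2\int_0^\infty z^\theta\Tr\bigl(F^2(A+z)^{-2}\bigr)dz.
$$
This proves \eqref{BS1}, since
$\int_0^\infty z^\theta(a+z)^{-2}dz=\Gamma(1+\theta)\Gamma(1-\theta)a^{\theta-1}$.

Next, $K_z\le F/z$, so that the difference of the integrands in \eqref{layer} is
non-negative and the order of integration can again be changed. Since
$\int_0^\infty n(\tau,K)d\tau=\Tr K$ for $K\ge0$, the left-hand side of
\eqref{BS2} is equal to
$$
\theta(1+\theta)\int_0^\infty z^\theta
\Tr\Bigl[F\bigl(z^{-1}-(A+z)^{-1}\bigr)\Bigr]dz.
$$
It remains to use the formula
$\int_0^\infty z^{\theta-1}a(a+z)^{-1}dz=\Gamma(\theta)\Gamma(1-\theta)a^\theta$.
\end{proof}

\section{A trace inequality and monotonicity of the averaged moments}\label{sec2}

In this section $M=\mathbb{T}^d_\alpha$ and $V$ is a bounded real function, which is
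allowed to change sign. The operator $H=tA-V$ is self-adjoint on the domain of $A$
and has discrete spectrum. Its negative part $F=H_-$ has finite rank.

\begin{proposition}\label{P:Yang}
Inequality \eqref{Yang} holds for every $t>0$.
\end{proposition}

\begin{proof}
We use the sum rule argument of \cite{HS97}, \cite{HS11}. Let $\{u_k\}$ be an
orthonormal basis of eigenfunctions, $Hu_k=E_ku_k$. The operators $U_j^\pm$ preserve
the domain of $A$ and commute with $V$, so that
$$
(H-E_k)U_j^\pm u_k=t\,U_j^\pm D_j^\pm u_k.
$$
We set
$$
w_{kl}=\sum_{j,\pm}\alpha_j^{-2}\,|(U_j^\pm u_k,u_l)|^2.
$$
Then $w_{kl}=w_{lk}$, because $(U_j^+)^*=U_j^-$. By Parseval's identity and
Proposition~\ref{P:symbol},
\begin{align*}
\sum_lw_{kl}(E_l-E_k)^2&=t^2\sum_{j,\pm}\alpha_j^{-2}\|D_j^\pm u_k\|^2
\le8s^2t^2(A^\theta u_k,u_k),\\
\sum_lw_{kl}(E_l-E_k)&=t\sum_{j,\pm}\alpha_j^{-2}(D_j^\pm u_k,u_k)
\ge4s^2\kappa\,t\,(A^{\theta-1}u_k,u_k),
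\end{align*}
where both series converge absolutely. For $E_k<0$ we multiply the first line by
$-E_k$, subtract the second line multiplied by $E_k^2$, and sum over these $k$.
This gives
$$
4s^2t\Bigl(2t\Tr(FA^\theta)-\kappa\Tr(F^2A^{\theta-1})\Bigr)\ge
\sum_{k:\,E_k<0}\ \sum_lw_{kl}(E_l-E_k)(-E_kE_l).
$$
The summand on the right is antisymmetric in $k$ and $l$. Hence the terms with
$E_l<0$ cancel, and the remaining terms are non-negative.
\end{proof}

\begin{theorem}\label{T:mono}
For $\gamma\ge1+\theta=3-1/s$ the function
$$
\mathcal{M}_\gamma(h)=\int_1^\infty(ht)^\nu S_\gamma(ht)\,d\mu(t)
$$
is non-increasing on $(0,\infty)$.
\end{theorem}

\begin{proof}
We first take $\gamma=1+\theta$ and write $S=S_{1+\theta}$. A change of variables
shows that
$$
\mathcal{M}_{1+\theta}(h)=\frac{h^\kappa I(h)}{\mathcal{B}(1-\theta,\kappa)}\,,
\qquad I(t):=\int_0^\infty\tau^{-\theta}S(t+\tau)\,d\tau.
$$
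The function $S$ is finite, convex and non-increasing on $(0,\infty)$, see
\eqref{var} below. It vanishes for large $t$, since $A$ is positive definite.
Therefore $S$ is Lipschitz on each half-line $[t_0,\infty)$, $t_0>0$, and
$I'(t)=\int_0^\infty\tau^{-\theta}S'(t+\tau)d\tau$.

We fix $t$, set $F=(tA-V)_-$, and let $\Phi$ be as in Proposition~\ref{P:BS}. Since
$$
V-(t+\tau)A\le F-\tau A,
$$
the variational principle gives
\begin{equation}\label{compare}
S(t+\tau)\le\Phi(\tau)\quad\text{for }\tau>0,\qquad S(t)=\Phi(0).
\end{equation}
Hence, by \eqref{BS1},
\begin{equation}\label{I}
I(t)\le\frac{c_\theta}2\Tr\bigl(F^2A^{\theta-1}\bigr).
\end{equation}
If $\theta>0$, we integrate by parts and use \eqref{compare} and \eqref{BS2}:
\begin{equation}\label{Iprime}
-I'(t)=\theta\int_0^\infty\tau^{-1-\theta}\bigl(S(t)-S(t+\tau)\bigr)d\tau\ge
c_\theta\Tr\bigl(FA^\theta\bigr).
\end{equation}
If $\theta=0$, then $-I'(t)=S(t)=\Tr F$ and $c_0=1$, so that the same lower bound
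holds. Combining \eqref{Iprime}, \eqref{Yang} and \eqref{I} we obtain
$$
-tI'(t)\ge c_\theta\,t\Tr\bigl(FA^\theta\bigr)\ge
\kappa\,\frac{c_\theta}2\Tr\bigl(F^2A^{\theta-1}\bigr)\ge\kappa I(t),
$$
that is, $(t^\kappa I(t))'\le0$.

For $\gamma>1+\theta$ we use the Aizenman--Lieb identity \cite{AL}
$$
S_\gamma(t;V)=\frac1{\mathcal{B}(\gamma-1-\theta,2+\theta)}
\int_0^\infty E^{\gamma-2-\theta}\,S_{1+\theta}(t;V-E)\,dE
$$
and apply the result just proved to the potentials $V-E$.
\end{proof}

\section{Lieb--Thirring inequalities on the torus and in $\mathbb{R}^d$}\label{sec3}

For $\gamma\ge1$, in both cases \eqref{A}, we have
\begin{equation}\label{var}
S_\gamma(t;V)=\sup\sum_j
\Bigl((V\varphi_j,\varphi_j)-t\|A^{1/2}\varphi_j\|^2\Bigr)_+^\gamma,
\end{equation}
where the supremum is taken over all finite orthonormal families in $H^s(M)$.
Indeed, by Jensen's inequality the $j$th term does not exceed
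$((tA-V)_-^\gamma\varphi_j,\varphi_j)$, with equality for eigenfunctions. For
$V\in L_{\gamma+\nu}$ the potential is form compact relative to $A+1$ by the Sobolev
embedding. Hence we can restrict the supremum to trigonometric polynomials on the
torus and to Schwartz functions in $\mathbb{R}^d$.

We need the upper half of the Weyl asymptotics. It is standard, and we recall the
proof by coherent states for completeness.

\begin{proposition}\label{P:Weyl}
If $V\ge0$ is continuous on $\mathbb{T}^d_\alpha$ and $\gamma\ge1$, then
$$
\limsup_{t\to0}t^\nu S_\gamma(t)\le
\Lcl_{\gamma,d,s}\int_{\mathbb{T}^d_\alpha}V^{\gamma+\nu}dx.
$$
\end{proposition}

\begin{proof}
Given $\delta>0$, we choose a real trigonometric polynomial $g$ with $\|g\|=1$ and
$V*g^2\ge V-\delta$; a normalized Dirichlet kernel of high order has this property.
Let $e_{\xi,y}(x)=g(x-y)e^{i\xi\cdot x}$ and
$$
\mathrm{Op}(a)=\frac1{|\mathbb{T}^d_\alpha|}\sum_{\xi\in\mathbb{Z}^d_\alpha}
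\int_{\mathbb{T}^d_\alpha}a(\xi,y)\,(\,\cdot\,,e_{\xi,y})\,e_{\xi,y}\,dy.
$$
Then $\mathrm{Op}(1)$ is the identity and $\mathrm{Op}(V(y))=V*g^2$. The operator
$\mathrm{Op}(|\xi|^{2s})$ is a Fourier multiplier whose symbol is a convex
combination of finitely many shifts of $|\xi|^{2s}$. It is therefore bounded above
by $(1+\delta)A+C$ with $C=C(g,\delta)$. For $tC\le\delta$ we obtain
$$
tA-V\ge\mathrm{Op}(a),\qquad a(\xi,y)=\frac{t|\xi|^{2s}}{1+\delta}-V(y)-2\delta.
$$
By \eqref{var}, Jensen's inequality and Bessel's inequality,
$$
S_\gamma(t)\le\frac1{|\mathbb{T}^d_\alpha|}\sum_{\xi\in\mathbb{Z}^d_\alpha}
\int_{\mathbb{T}^d_\alpha}a(\xi,y)_-^\gamma\,dy.
$$
After multiplication by $t^\nu$ the right-hand side is a Riemann sum in $\xi$, which
tends to $(1+\delta)^\nu\Lcl_{\gamma,d,s}\int(V+2\delta)^{\gamma+\nu}dy$ as $t\to0$.
We finally let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
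Let first $M=\mathbb{T}^d_\alpha$ and let $V$ be continuous. The function
$t^\nu S_\gamma(t)$ is bounded on $(0,\infty)$ by Proposition~\ref{P:Weyl} and
because it vanishes for large $t$. Theorem~\ref{T:mono} and Fatou's lemma give
$$
\mathcal{M}_\gamma(1)\le\limsup_{h\to0}\mathcal{M}_\gamma(h)\le
\Lcl_{\gamma,d,s}\int V^{\gamma+\nu}dx,
$$
which is \eqref{main}.

Now let $M=\mathbb{R}^d$ and let $V$ be continuous with compact support. We take
$\alpha=(\varepsilon,\dots,\varepsilon)$ with small $\varepsilon$, regard $V$ as a
function on $\mathbb{T}^d_\alpha$, and denote the corresponding moments by
$S^\varepsilon_\gamma(t)$. For a finite orthonormal family of Schwartz functions
$\varphi_j$ consider their periodizations
$$
\varphi_j^\varepsilon(x)=\sum_{l\in\mathbb{Z}^d}\varphi_j(x+2\pi l/\varepsilon).
$$
They converge to $\varphi_j$ uniformly on the support of $V$. By Poisson's summation
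formula the numbers $(\varphi_j^\varepsilon,\varphi_k^\varepsilon)$ and
$(A\varphi_j^\varepsilon,\varphi_k^\varepsilon)$ are Riemann sums converging to
$\delta_{jk}$ and $((-\Delta)^s\varphi_j,\varphi_k)$. Orthonormalizing the
$\varphi_j^\varepsilon$ and using \eqref{var} we find that
$S_\gamma(t)\le\liminf_{\varepsilon\to0}S_\gamma^\varepsilon(t)$ for each $t$.
Hence \eqref{main} in $\mathbb{R}^d$ follows by Fatou's lemma.

In both cases \eqref{var} shows that $S_\gamma(t;V)$ is lower semicontinuous with
respect to $V\in L_{\gamma+\nu}(M)$. One more application of Fatou's lemma gives
\eqref{main} for all admissible $V$. Applying it to $V/h$ we also obtain
\begin{equation}\label{mainh}
\int_1^\infty(ht)^\nu S_\gamma(ht)\,d\mu(t)\le
\Lcl_{\gamma,d,s}\int_MV^{\gamma+\nu}dx,\qquad h>0.
\end{equation}

It remains to prove that the constant is sharp. On the torus we use the family
\begin{equation}\label{trial1}
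\varphi_\xi(x)=|\mathbb{T}^d_\alpha|^{-1/2}e^{i\xi\cdot x},\qquad
\xi\in\mathbb{Z}^d_\alpha.
\end{equation}
In $\mathbb{R}^d$ we choose a smooth function $\chi\ge0$ supported in
$[-\varepsilon,1+\varepsilon]^d$ and such that
$\sum_{l\in\mathbb{Z}^d}\chi(x-l)^2=1$. Then the family
\begin{equation}\label{trial2}
\varphi_\xi(x)=\chi(x)e^{i\xi\cdot x},\qquad\xi\in2\pi\mathbb{Z}^d,
\end{equation}
is orthonormal. In both cases $T_\xi:=\|A^{1/2}\varphi_\xi\|^2$ satisfies
$T_\xi/|\xi|^{2s}\to1$ as $|\xi|\to\infty$.

Let $V=1$ on the torus, and let $V$ be the characteristic function of
$[-\varepsilon,1+\varepsilon]^d$ in $\mathbb{R}^d$. By \eqref{var} we have
$S_\gamma(t)\ge\sum_\xi(1-tT_\xi)_+^\gamma$, and therefore
$$
\liminf_{t\to0}t^\nu S_\gamma(t)\ge
(1+2\varepsilon)^{-d}\,\Lcl_{\gamma,d,s}\int_MV^{\gamma+\nu}dx,
$$
with $\varepsilon=0$ on the torus. Letting $h\to0$ in \eqref{mainh} and then
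$\varepsilon\to0$, we see that the constant cannot be decreased.
\end{proof}

In the relativistic case we can return to a fixed value of $t$ at the cost of an
explicit factor.

\begin{corollary}\label{C:fixed}
Let $s=1/2$, $d\ge2$, $\gamma\ge1$. Then in $\mathbb{R}^d$ and on every torus the
negative eigenvalues $-\lambda_j$ of $A-V$ satisfy
\begin{equation}\label{fixed}
\sum_j\lambda_j^\gamma\le
\Bigl(1+\frac1\gamma\Bigr)^{-\gamma}\Bigl(1-\frac1d\Bigr)^{-d}
\Lcl_{\gamma,d,1/2}\int_MV^{\gamma+d}dx.
\end{equation}
\end{corollary}

\begin{proof}
Here \eqref{mainh} reads
$$
(d-1)h^{d-1}\int_h^\infty S_\gamma(t)dt\le\Lcl_{\gamma,d,1/2}\int_MV^{\gamma+d}dx.
$$
We substitute the eigenfunctions $\varphi_j$ of $A-V$ into \eqref{var}. With
$T_j=\|A^{1/2}\varphi_j\|^2$ this gives
$S_\gamma(t)\ge\sum_j(\lambda_j+(1-t)T_j)_+^\gamma$. Hence for $h<1$
$$
\int_h^\infty S_\gamma(t)dt\ge
\sum_j\frac{(\lambda_j+(1-h)T_j)^{\gamma+1}}{(\gamma+1)T_j}\ge
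\Bigl(1+\frac1\gamma\Bigr)^\gamma(1-h)\sum_j\lambda_j^\gamma,
$$
where we have minimized each term with respect to $T_j$. It remains to set
$h=1-1/d$.
\end{proof}

\begin{remark}
For $\gamma=1$ and $d=3$ the factor in \eqref{fixed} is $27/16=1.6875$, to be
compared with the factor $1.78$ from \cite{FHJN}. For $\gamma=1$ and $d\to\infty$
it tends to $e/2$.
\end{remark}

\begin{remark}\label{R:mean}
The averaging in Theorem~\ref{T:main} cannot be omitted in general. Let $d=2$,
$s=1/2$, $\gamma=1$, so that $\Lcl_{1,2,1/2}=1/(12\pi)$. If \eqref{LT} held with
this constant, then taking $V=\sqrt{4\pi}\,|u|$ we would obtain
$$
\int|u|^3dx\le\frac3{4\sqrt\pi}\,\|(-\Delta)^{1/4}u\|^2\qquad\text{for }\|u\|=1.
$$
The normalized function $u=\sqrt{2/\pi}\,(1+|x|^2)^{-3/2}$ has Fourier transform
proportional to $e^{-|\xi|}$, so that $\|(-\Delta)^{1/4}u\|=1$. However,
$\int u^3dx=4\sqrt2/(7\sqrt\pi)$, and $4\sqrt2/7>3/4$.
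\end{remark}

\begin{remark}
Some positive shift in \eqref{A} is necessary on the torus. Without it, for $V=1$
the constant eigenfunction gives $S_\gamma(t)\ge1$ for all $t$, and the left-hand
side of \eqref{main} is infinite.
\end{remark}

\section{Applications to orthonormal families}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{T:orth}]
We take $\gamma=1+\theta$, so that $\gamma+\nu=\kappa+2$. Let
$0\le V\in L_{\kappa+2}(M)$ and $V_j=(V\varphi_j,\varphi_j)$. By \eqref{var},
$$
S_{1+\theta}(1+\tau)\ge\sum_j(V_j-T_j-\tau T_j)_+^{1+\theta}.
$$
We substitute this into \eqref{main} and use \eqref{scalar}. In view of
\eqref{class},
$$
\frac2{c_\theta}\,\mathcal{B}(1-\theta,\kappa)\,\Lcl_{1+\theta,d,s}=
\frac{2b}{\kappa+2}\,,\qquad\text{where}\quad
b:=\frac{\nu\,\omega_d}{(2\pi)^d\,\kappa(\kappa+1)}\,,
$$
and we obtain
\begin{equation}\label{quadratic}
\sum_j(V_j-T_j)_+^2\,T_j^{\theta-1}\le\frac{2b}{\kappa+2}\int_MV^{\kappa+2}dx.
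\end{equation}

Let $X=\sum_jn_jT_j$ and $Y=\sum_jn_j^2T_j^{1-\theta}$. Since
$$
n_j(V_j-T_j)\le\frac12n_j^2T_j^{1-\theta}+\frac12(V_j-T_j)_+^2T_j^{\theta-1},
$$
it follows from \eqref{quadratic} that
$$
\int_MV\rho\,dx-\frac b{\kappa+2}\int_MV^{\kappa+2}dx\le X+\frac Y2\,.
$$
We choose $V=(\rho/b)^\sigma$. This function belongs to $L_{\kappa+2}$ by the Sobolev
embedding, because $\sigma(\kappa+2)=1+\sigma\le1+2s/d$. We obtain
$$
\frac{b^{-\sigma}}{1+\sigma}\int_M\rho^{1+\sigma}dx\le X+\frac Y2\,.
$$
Replacing $n_j$ by $\lambda n_j$ and minimizing with respect to $\lambda>0$ gives
$$
\frac{b^{-\sigma}}{1+\sigma}\int_M\rho^{1+\sigma}dx\le
\min_{\lambda>0}\Bigl(\lambda^{-\sigma}X+\lambda^{1-\sigma}\frac Y2\Bigr)=
\Bigl(\frac X{1-\sigma}\Bigr)^{1-\sigma}\Bigl(\frac Y{2\sigma}\Bigr)^\sigma.
$$
Since $\kappa(\kappa+1)=(1-\sigma)/\sigma^2$, this is \eqref{orth}.

To prove sharpness we use the families \eqref{trial1} and \eqref{trial2} with
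weights $n_\xi=f(h\xi)$. Here $f\ge0$ is continuous and has compact support in
$\mathbb{R}^d\setminus\{0\}$. As $h\to0$ the sums in \eqref{orth} become Riemann sums,
and the powers of $h$ on the two sides agree because $\sigma(\nu+\theta)=1$. In
$\mathbb{R}^d$ we then let $\varepsilon\to0$, so that $\int\chi^{2+2\sigma}dx\to1$.
We find that any constant $\mathrm{k}$ admissible in \eqref{orth} satisfies
$$
\rho_f^{1+\sigma}\le\mathrm{k}\,X_f^{1-\sigma}Y_f^\sigma,
$$
where $\rho_f$, $X_f$ and $Y_f$ are the integrals of $f$, $|\xi|^{2s}f$ and
$|\xi|^{2-2s}f^2$ with respect to $(2\pi)^{-d}d\xi$. By monotone convergence this
also holds for
$$
f(\xi)=(1-|\xi|^{2s})_+\,|\xi|^{2s-2}.
$$
For this function
$$
\rho_f=b,\qquad X_f=\frac{1-\sigma}{1+\sigma}\,b,\qquad
Y_f=\frac{2\sigma}{1+\sigma}\,b,
$$
which gives $\mathrm{k}\ge\mathrm{k}_{d,s}$. The proof is complete.
\end{proof}

In hydrodynamics the inequalities for orthonormal families are used for divergence
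free vector functions, see \cite{IL}. The sharp constant can be found in this case
as well.

\begin{corollary}\label{C:sol}
Let $d\ge2$ and let $\{\varphi_j\}_{j=1}^N\subset H^s(\mathbb{T}^d_\alpha;\mathbb{C}^d)$
be an orthonormal family of vector functions with mean value zero and
$\div\varphi_j=0$. Then \eqref{orth} holds with the constant
$(d-1)^\sigma\,\mathrm{k}_{d,s}$, and this constant is sharp for every $\alpha$.
\end{corollary}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the divergence free vector functions
with mean value zero. Its symbol is a projection of rank at most $d-1$, so that
$\sum_{a=1}^d\|\Pi(ue_a)\|^2\le(d-1)\|u\|^2$ for every scalar function $u$.

Let $u_k$ be the orthonormal eigenfunctions of the scalar operator $tA-V$ with
negative eigenvalues $-\lambda_k$. By Jensen's and Bessel's inequalities,
$$
\sum_j(V_j-tT_j)_+^{1+\theta}\le
\sum_k\lambda_k^{1+\theta}\sum_{a,j}|(\varphi_j,\Pi(u_ke_a))|^2\le
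(d-1)S_{1+\theta}(t).
$$
Hence \eqref{quadratic} holds with $b$ replaced by $(d-1)b$, and the rest of the
proof is unchanged. Sharpness follows as before if we take for each $\xi\ne0$ the
$d-1$ orthonormal plane waves polarized orthogonally to $\xi$.
\end{proof}

\begin{remark}
In $\mathbb{R}^d$ we have $T_j\le\|\nabla\varphi_j\|^{2s}$, and the ratio of the two
sides tends to $1$ along the family \eqref{trial2}. Therefore \eqref{orth} remains
true, with the same sharp constant, if $T_j$ is replaced by
$\|\nabla\varphi_j\|^{2s}$.

If all $n_j=1$, then \eqref{orth3} becomes the Daubechies inequality
$$
\sum_j\|(-\Delta)^{1/4}\varphi_j\|^2\ge
\Bigl(\frac{3\pi^2}2\Bigr)^{1/3}\int_{\mathbb{R}^3}\rho^{4/3}dx.
$$
The constant here is $(16/27)^{1/3}=0.8399\dots$ times the semi-classical value
$\frac34(6\pi^2)^{1/3}$. For equal weights we do not claim that it is sharp.
\end{remark}

\end{document}
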